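\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Vd}{V^{\downarrow}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand\inner[1]{\langle {#1} \rangle}
\newcommand\Def[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Gale duality and the instability of the $3^d$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

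\begin{abstract}
Hanner polytopes minimize both the number of faces and the Mahler volume among unconditional polytopes. We write the excess of each invariant as a sum over coordinate sections and show that in both sums a section contributes zero exactly when it comes from a Gale-dual pair of polytopes. The two sums weigh the sections very differently. As a consequence, there are unconditional reflexive $d$-polytopes with $(1+o(1))3^d$ faces whose Mahler volume and number of flags exceed the minimum by a factor $\exp(\Omega(d/\log d))$, and every polytope is a face of an unconditional polytope with $(1+o(1))3^d$ faces. We also classify Gale-dual pairs of lattice polytopes by perfect CIS graphs. This answers questions of Kohl, Olsen, and Sanyal and of Fritsch, Heuer, Sanyal, and Schulz.
\end{abstract}

\maketitle

\section{Introduction}

For a centrally symmetric $d$-polytope $P\subset\R^d$, let $s(P)$ be the number of nonempty faces, let $\Phi(P)$ be the number of full flags, and let
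\[
   \mu(P)\ \coloneqq\ \frac{d!}{4^d}\,\vol(P)\vol(P^*)
\]
be the \Def{normalized Mahler volume}. A \Def{Hanner polytope} is built from centered segments by products and free sums. It satisfies $s=3^d$, $\Phi=2^dd!$, and $\mu=1$. Kalai~\cite{Kalai} conjectured that the first two values are the smallest possible, and the symmetric Mahler conjecture says the same of the third. A proof of the Mahler conjecture was announced in 2026~\cite{OpenAI}. Winter~\cite{Winter} proved
\begin{equation}\label{eqn:winter}
   \frac{\Phi(P)}{2^d\,d!}\ \ge\ \mu(P)\,,
\end{equation}
which carries that result over to flags. The $3^d$ conjecture is still open. The number of faces has been regarded as a combinatorial counterpart of the Mahler volume (see~\cite{SW}), and it is natural to hope for an analogue of~\eqref{eqn:winter} for $s(P)/3^d$.

Unconditional polytopes, those invariant under all coordinate reflections, are the standard test case. For them $\mu\ge1$ is due to Saint-Raymond~\cite{SR}, with the equality case by Meyer~\cite{Meyer} and Reisner~\cite{Reisner}. The bound $s\ge3^d$ was proved by Sanyal and Winter~\cite{SW}, who also settled equality, and independently by Chambers and Portnoy~\cite{CP}. Kohl, Olsen, and Sanyal~\cite{KOS} showed that the unconditional reflexive polytopes correspond to perfect graphs. They also used certain perfect graphs to construct the Gale-dual pairs of polytopes introduced in~\cite{FHSS}, and asked whether every Gale-dual pair consists of dual faces of a reflexive polytope.

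In this paper we show that Gale duality is what controls both $s$ and $\mu$ on unconditional polytopes. This lets us compare the two invariants close to the minimum, where they turn out to behave quite differently. In particular, no analogue of~\eqref{eqn:winter} holds for faces. We stress that we do not prove or disprove the $3^d$ conjecture. Our results on it describe how close to equality a polytope can be without resembling a Hanner polytope.

The closest earlier examples are due to Freij, Henze, Schmitt, and Ziegler~\cite{FHSZ}, who counted the faces of Hansen polytopes of split graphs and found non-Hanner polytopes with $3^d+16$ faces.

\medskip
The paper is organized as follows. Section~\ref{sec:background} collects the facts on anti-blocking polytopes and perfect graphs that we use.

In Section~\ref{sec:gale}, we identify Gale-dual pairs with a class of anti-blocking polytopes. Theorem~\ref{thm:lattice} shows that every Gale-dual pair of lattice polytopes comes from a perfect CIS graph, which answers the question of~\cite{KOS}. Theorem~\ref{thm:gorenstein} embeds each such pair in a compressed Gorenstein pair. Examples of the latter kind were requested in~\cite{FHSS}.

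Section~\ref{sec:expansion} contains the main structural result, Theorem~\ref{thm:main}. It expands $s-3^d$ and $\mu-1$ over coordinate sections and shows that the two expansions have the same nonzero terms.

In Section~\ref{sec:few}, we draw the consequences. Theorem~\ref{thm:unstable} gives polytopes with $(1+o(1))3^d$ faces and very large Mahler volume, and Theorem~\ref{thm:universal} shows that polytopes with this few faces can have arbitrary faces. Section~\ref{sec:conclude} lists what remains open.

\section{Background}\label{sec:background}

All polytopes are nonempty. We order $\R^d$ componentwise and call a vector \Def{strictly positive} if all its coordinates are positive. For a polytope $K\subset\R^d_+$, put
\[
  K^\downarrow\ \coloneqq\ \{x\in\R^d_+ : x\le p\text{ for some }p\in K\}\,.
\]
A $d$-dimensional polytope $Q\subset\R^d_+$ is \Def{anti-blocking} if $Q=Q^\downarrow$. Its \Def{anti-blocking dual} is
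\[
  A(Q)\ \coloneqq\ \{y\in\R^d_+ : \inner{x,y}\le1\text{ for all }x\in Q\}\,.
\]
The unconditional $d$-polytopes are exactly the polytopes $\U Q\coloneqq\{x:(|x_1|,\dots,|x_d|)\in Q\}$ with $Q$ anti-blocking. Let $\Vd(Q)$ be the set of vertices of $Q$ that are maximal points of $Q$. For $S\subseteq[d]$, the \Def{coordinate section} $Q_S\coloneqq Q\cap\R^S$ is anti-blocking in $\R^S$. The following facts are standard; see~\cite[Sec.~9.3]{Schrijver} and~\cite[Secs.~3 and~4]{KOS}.

\begin{proposition}\label{prop:AB}
Let $Q\subset\R^d_+$ be an anti-blocking polytope.
\begin{enumerate}[\rm (i)]
\item $A(A(Q))=Q$, $(\U Q)^*=\U A(Q)$, and $A(Q_S)=A(Q)_S$.
\item $Q=\conv(\Vd(Q))^\downarrow$, and the vertices of $\U Q$ arise from $\Vd(Q)$ by sign changes.
\item The facets of $Q$ that do not lie in a coordinate hyperplane are defined by the inequalities $\inner{a,x}\le1$ for $a\in\Vd(A(Q))$.
\end{enumerate}
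\end{proposition}

We abbreviate $\mu(Q)\coloneqq\mu(\U Q)=d!\vol(Q)\vol(A(Q))$, with the convention $\mu(Q_\varnothing)=1$. Both $s$ and $\mu$ are multiplicative under Cartesian products. For $\mu$, this follows because the free sum of polytopes of dimensions $d$ and $e$ has $\binom{d+e}{d}^{-1}$ times the product of their volumes. The face of $P^*$ dual to a proper face $F$ of $P$ is written $F^\diamond$.

For a graph $G$ on $[d]$, the \Def{stable set polytope} $P_G$ is the convex hull of the characteristic vectors $\1_S$ of its stable sets. A lattice polytope with the origin in its interior is \Def{reflexive} if its polar is a lattice polytope. A lattice polytope is \Def{compressed} if all its pulling triangulations are unimodular. This property passes to faces.

\begin{theorem}[{\cite{Lovasz}, \cite[Sec.~4]{KOS}}]\label{thm:KOS}
If $G$ is perfect, then $P_G$ is compressed and $A(P_G)=P_{\overline G}$, where $\overline G$ is the complement of $G$. An unconditional polytope is reflexive if and only if it equals $\U P_G$ for a perfect graph $G$. Two such polytopes are unimodularly equivalent only if the graphs are isomorphic.
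\end{theorem}

Thus, for a perfect graph, $\Vd(P_G)$ consists of the maximal stable sets and $\Vd(A(P_G))$ of the maximal cliques. Here \emph{maximal} always means inclusion-maximal. We also use Lov\'asz's lemma~\cite{Lovasz} that substituting perfect graphs for the vertices of a perfect graph gives a perfect graph.

A graph is \Def{CIS} if every maximal clique meets every maximal stable set. The path $\Pi$ on four vertices is not CIS, whereas every graph on at most three vertices is. Graphs without an induced $\Pi$ are called \Def{cographs}. They are the graphs $G$ for which $\U P_G$ is a Hanner polytope; see~\cite{Reisner,SW}.

\section{Gale-dual pairs and CIS graphs}\label{sec:gale}

Following~\cite{FHSS}, two polytopes $P,P'\subset\R^d_+$ form a \Def{Gale-dual pair} if
\begin{align*}
  P\ &=\ \{x\in\R^d_+:\inner{x,y}=1\text{ for all }y\in P'\}\,,\\
  P'\ &=\ \{y\in\R^d_+:\inner{x,y}=1\text{ for all }x\in P\}\,.
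\end{align*}
If a coordinate vanished on all of $P'$, then $P$ would be unbounded. Hence $P'$, and likewise $P$, contains a strictly positive point. In particular, $P^\downarrow$ and $(P')^\downarrow$ are anti-blocking polytopes. We call an anti-blocking polytope \Def{Gale} if it equals $P^\downarrow$ for some Gale-dual pair $(P,P')$.

\begin{lemma}\label{lem:LP}
If $(P,P')$ is a Gale-dual pair, then $A((P')^\downarrow)=P^\downarrow$.
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $x\in\R^d_+$ satisfy $t\coloneqq\max\{\inner{x,y}:y\in P'\}\le1$, and let $p_1,\dots,p_m$ be the vertices of $P$. Since $P'=\{y\ge0:\inner{p_j,y}=1\text{ for all }j\}$, linear programming duality gives $\lambda\in\R^m$ with $\sum_j\lambda_j=t$ and $z\coloneqq\sum_j\lambda_jp_j\ge x$. The vector $z+(1-t)p_1$ is nonnegative and has inner product $1$ with every point of $P'$. So it lies in $P$, and it dominates $x$.
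\end{proof}

\begin{theorem}\label{thm:gale}
An anti-blocking polytope $Q$ is Gale if and only if
\begin{equation}\label{eqn:tight}
  \inner{a,b}=1\qquad\text{for all }a\in\Vd(A(Q))\text{ and }b\in\Vd(Q)\,.
\end{equation}
In this case the Gale-dual pair with $Q=P^\downarrow$ is unique and is given by
\[
  P=\conv(\Vd(Q))\qquad\text{and}\qquad P'=\conv(\Vd(A(Q)))\,.
\]
Moreover, $P$ is a face of $\U Q$ and $P'=P^\diamond$.
\end{theorem}
\begin{proof}
Suppose that $Q=P_0^\downarrow$ for a Gale-dual pair $(P_0,P_0')$. The maximal points of $Q$ lie in $P_0$. By Lemma~\ref{lem:LP}, the maximal points of $A(Q)$ lie in $P_0'$. This gives~\eqref{eqn:tight}.

Now assume~\eqref{eqn:tight} and set
\[
  P\ \coloneqq\ \{x\in\R^d_+:\inner{a,x}=1\text{ for all }a\in\Vd(A(Q))\}\,.
\]
By Proposition~\ref{prop:AB}(iii), $P$ is a face of $Q$, and it contains $\Vd(Q)$. It is exposed by the sum of the vectors in $\Vd(A(Q))$, which is strictly positive. Hence every vertex of $P$ is a maximal point of $Q$, and so $P=\conv(\Vd(Q))$. A strictly positive functional attains its maximum over $\U Q$ only in $\R^d_+$. Therefore $P$ is also a face of $\U Q$.

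The same argument applied to $A(Q)$ shows that
\[
  P'\ \coloneqq\ \conv(\Vd(A(Q)))\ =\ \{y\in\R^d_+:\inner{b,y}=1\text{ for all }b\in\Vd(Q)\}
\]
is the face of $(\U Q)^*$ exposed by the sum of the vertices of $P$. That face is $P^\diamond$. So $(P,P')$ is a Gale-dual pair with $P^\downarrow=Q$.

Finally, any pair $(P_0,P_0')$ as in the first paragraph satisfies $\conv(\Vd(Q))\subseteq P_0\subseteq P$. Thus $P_0=P$.
\end{proof}

For a perfect CIS graph $G$, write
\[
  P(G)\coloneqq\conv(\1_S:S\text{ maximal stable set})\,,\qquad
  P'(G)\coloneqq\conv(\1_C:C\text{ maximal clique})\,.
\]
These form a Gale-dual pair by~\cite[Prop.~6.2]{KOS}. The next theorem says that there are no other lattice examples.

\begin{theorem}\label{thm:lattice}
The map $G\mapsto(P(G),P'(G))$ is a bijection from the perfect CIS graphs on $[d]$ to the Gale-dual pairs of lattice polytopes in $\R^d$. In particular, the members of any Gale-dual pair of lattice polytopes are compressed, and they are dual faces of an unconditional reflexive polytope and its polar.
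\end{theorem}
\begin{proof}
For a perfect graph $G$, condition~\eqref{eqn:tight} for $P_G$ is the CIS property. So Theorem~\ref{thm:gale} shows that the map is well defined. It is injective because $P(G)^\downarrow=P_G$.

Let $(P,P')$ be a Gale-dual pair of lattice polytopes and let $Q=P^\downarrow$. By Theorem~\ref{thm:gale}, the sets $\Vd(Q)$ and $\Vd(A(Q))$ consist of vertices of $P$ and $P'$, so they are integral. By Proposition~\ref{prop:AB}, both $\U Q$ and its polar are lattice polytopes. Theorem~\ref{thm:KOS} now gives $Q=P_G$ with $G$ perfect. By~\eqref{eqn:tight}, $G$ is CIS, and $(P,P')=(P(G),P'(G))$. The last assertion follows from Theorems~\ref{thm:KOS} and~\ref{thm:gale}.
\end{proof}

Faces of reflexive polytopes are lattice polytopes, so the integrality hypothesis is necessary. Theorem~\ref{thm:lattice} therefore settles~\cite[Question~6.3]{KOS}.

The motivating example in~\cite{FHSS} consists of the Birkhoff and Gardner polytopes, which are moreover Gorenstein. Recall that a lattice polytope $P$ is \Def{Gorenstein} if there are $k\ge1$ and a lattice point $q\in kP$ such that the lattice points in $\relint(tP)$ are exactly those of $q+(t-k)P$ for $t\ge k$, and there are none for $1\le t<k$. This property is much less restrictive than one might expect.

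\begin{theorem}\label{thm:gorenstein}
\begin{enumerate}[\rm (i)]
\item For every perfect graph $H$, there is a perfect CIS graph $G$ with $P(G)$ affinely isomorphic to $P_H$.
\item For every perfect CIS graph $G$, there is a perfect CIS graph $\widehat G$ such that $P(\widehat G)$ and $P'(\widehat G)$ are Gorenstein and have faces affinely isomorphic to $P(G)$ and $P'(G)$, respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For each maximal clique $C$ of $H$, add a new vertex $t_C$ whose neighborhood is $C$. Adding a vertex whose neighborhood is a clique preserves perfection. The maximal cliques of the new graph $G$ are the sets $C\cup\{t_C\}$. A stable set that misses $C\cup\{t_C\}$ can be extended by $t_C$, so $G$ is CIS. The polytope $P(G)$ consists of the nonnegative solutions of the equations $x_{t_C}+\sum_{v\in C}x_v=1$. Forgetting the new coordinates maps it isomorphically onto $P_H$.

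(ii) Let $G$ have $k$ maximal stable sets and $l$ maximal cliques. Let $\alpha_v\ge1$ and $\beta_v\ge1$ count the maximal stable sets and the maximal cliques containing the vertex $v$. By the CIS property,
\[
  \sum_{v\in C}\alpha_v=k\qquad\text{and}\qquad\sum_{v\in S}\beta_v=l
\]
for every maximal clique $C$ and every maximal stable set $S$. Obtain $\widehat G$ by substituting for each $v$ a disjoint union of $\beta_v$ cliques of size $\alpha_v$, which we call the \emph{blocks} of $v$. Then $\widehat G$ is perfect.

A maximal clique of $\widehat G$ consists of one block of each vertex of a maximal clique of $G$. A maximal stable set of $\widehat G$ consists of one vertex from every block of each vertex of a maximal stable set of $G$. Hence $\widehat G$ is CIS, its maximal cliques have size $k$, and its maximal stable sets have size $l$.

The polytope $tP(\widehat G)$ consists of the nonnegative vectors with sum $t$ on each maximal clique, and its relative interior consists of the strictly positive ones. Subtracting the all-ones vector shows that $P(\widehat G)$ is Gorenstein. The same argument applies to $P'(\widehat G)$.

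Finally, set to zero all coordinates except one in each block. On the resulting face of $P(\widehat G)$, the clique equations force the remaining $\beta_v$ coordinates of $v$ to agree, and then they become the clique equations of $G$. So this face is a copy of $P(G)$. Dually, setting to zero all blocks of each vertex except one gives a copy of $P'(G)$ in $P'(\widehat G)$.
\end{proof}

\section{Faces and Mahler volume of unconditional polytopes}\label{sec:expansion}

Let $Q\subset\R^d_+$ be anti-blocking, and let $r_i$ be the reflection in the hyperplane $x_i=0$. Let $F$ be a nonempty face of $\U Q$. If $r_iF\ne F$, then $F$ and $r_iF$ have disjoint relative interiors, so $x_i$ has a constant nonzero sign on $\relint F$. We denote this sign by $\sigma_i(F)$, and we put $\sigma_i(F)=0$ if $r_iF=F$.

For a proper face $F$ we have $r_i(F^\diamond)=(r_iF)^\diamond$. For $x\in F$ and $y\in F^\diamond$, the inequality $\inner{r_ix,y}\le1=\inner{x,y}$ gives $x_iy_i\ge0$. Hence
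\begin{equation}\label{eqn:signs}
  \sigma(F^\diamond)\ =\ \sigma(F)\,.
\end{equation}
We call $F$ \Def{positive} if $\sigma(F)=(+,\dots,+)$ and write $\kappa(Q)$ for the number of positive faces. By convention, $\kappa(Q_\varnothing)=1$.

\begin{lemma}\label{lem:positive}
Let $d\ge1$. The positive faces of $\U Q$ are exactly the faces of $Q$ that are exposed by a strictly positive functional and contain a strictly positive point.
\end{lemma}
\begin{proof}
A strictly positive functional exposes the same face of $Q$ and of $\U Q$. If $F$ is positive, then by~\eqref{eqn:signs} the relative interiors of $F$ and $F^\diamond$ consist of strictly positive vectors. Conversely, if $y>0$ exposes $F$ and $F$ contains some $x>0$, then $\inner{r_ix,y}<\inner{x,y}$ for every $i$. So no $r_i$ fixes $F$, and $F$ is positive.
\end{proof}

The counterpart of $\kappa-1$ for volumes is the \Def{Mahler defect}
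\[
  \delta(Q)\ \coloneqq\ \mu(Q)-\frac1d\sum_{i=1}^d\mu(Q_{[d]\setminus i})\,,\qquad d\ge1\,.
\]

\begin{theorem}\label{thm:main}
Let $Q\subset\R^d_+$ be an anti-blocking polytope with $d\ge1$. Then $\kappa(Q)\ge1$ and $\delta(Q)\ge0$, and
\[
  \kappa(Q)=1\quad\Longleftrightarrow\quad Q\text{ is Gale}\quad\Longleftrightarrow\quad\delta(Q)=0\,.
\]
Moreover,
\begin{align}
  s(\U Q)\ &=\ 3^d+\sum_{\varnothing\ne S\subseteq[d]}2^{|S|}\bigl(\kappa(Q_S)-1\bigr)\,,\label{eqn:faces}\\
  \mu(Q)\ &=\ 1+\sum_{\varnothing\ne S\subseteq[d]}\binom{d}{|S|}^{-1}\delta(Q_S)\,.\label{eqn:mahler}
\end{align}
\end{theorem}

Several ingredients of the proof are known. Formula~\eqref{eqn:faces} is the orbit count of~\cite{CP} and~\cite[Sec.~2]{Sanyal}. Maximizing a sum of logarithms to produce a positive face is the method of~\cite{SW}, and in weighted form it is Lozanovskii's factorization~\cite{Loz}. The inequality $\delta\ge0$ is the inductive step of Meyer's proof~\cite{Meyer} of Saint-Raymond's inequality, and condition~\eqref{eqn:tight} belongs to the classical analysis of its equality case. The point of the theorem is that a single condition, Gale duality, governs each individual term of both sums.

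\begin{proof}
\emph{The face formula.} A face $F$ satisfies $\supp\sigma(F)\subseteq S$ if and only if $\relint F$ meets $\R^S$. One direction follows from the definition of $\sigma$, and the other by considering the barycenter of $F$. Intersecting with $\R^S$ is a bijection from these faces to the nonempty faces of $\U Q_S$. It commutes with $r_i$ for $i\in S$, so it preserves sign vectors. Therefore each of the $2^{|S|}$ sign vectors with support $S$ belongs to exactly $\kappa(Q_S)$ faces. Since $\sum_S2^{|S|}=3^d$, this proves~\eqref{eqn:faces}.

\emph{Existence of a positive face.} Let $p>0$ with $\sum_ip_i=1$, and let $x$ maximize $\sum_ip_i\log x_i$ over $Q$. Then $x>0$. By first-order optimality, the vector $y$ with $y_i=p_i/x_i$ lies in $A(Q)$, and $\inner{x,y}=1$. Let $F$ be the face of $\U Q$ with $x\in\relint F$. Then $y\in F^\diamond$. Since $\inner{r_ix,y}=1-2p_i<1$, no $r_i$ fixes $F$. So $F$ is positive and $\kappa(Q)\ge1$.

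\emph{If $\kappa(Q)=1$, then $Q$ is Gale.} Let $F$ be the unique positive face. By the previous paragraph, the image of the map
\[
  F\times F^\diamond\to\R^d\,,\qquad(x,y)\mapsto(x_1y_1,\dots,x_dy_d)
\]
contains every $p>0$ with $\sum_ip_i=1$. The image is compact, so it contains every $p\ge0$ with $\sum_ip_i=1$.

Let $b\in\Vd(Q)$. Then $b$ is a vertex of $\U Q$. Let $c$ be the barycenter of the dual facet $b^\diamond$. By~\eqref{eqn:signs}, $c$ is nonnegative and has the same support $T$ as $b$. Put $p_i=b_ic_i$ and choose $(x,y)\in F\times F^\diamond$ with $x_iy_i=p_i$ for all $i$. Then
\[
  2\ \ge\ \inner{b,y}+\inner{x,c}\ \ge\ \sum_{i\in T}p_i\Bigl(\frac{b_i}{x_i}+\frac{x_i}{b_i}\Bigr)\ \ge\ 2\,.
\]
Hence $x_i=b_i$ for $i\in T$, so $x\ge b$. As $b$ is maximal, $b=x\in F$. Thus $\Vd(Q)\subseteq F$. By~\eqref{eqn:signs}, $F^\diamond$ is the unique positive face of $\U A(Q)$, so the same argument gives $\Vd(A(Q))\subseteq F^\diamond$. This proves~\eqref{eqn:tight}.

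\emph{If $Q$ is Gale, then $\kappa(Q)=1$.} Let $(P,P')$ be the pair from Theorem~\ref{thm:gale} and let $F$ be a positive face. By Lemma~\ref{lem:positive}, $F$ consists of maximal points of $Q$, so $F\subseteq P$. In the same way $F^\diamond\subseteq P'=P^\diamond$, which means $F\supseteq P$. So $F=P$.

\emph{The Mahler defect.} For $a\in\Vd(A(Q))$, let $F_a$ be the corresponding facet of $Q$, and let $w_a\vol(Q)$ be the volume of the pyramid over $F_a$ with apex $0$. The numbers $w_a$ are positive and sum to $1$. The outer unit normals of the facets of $Q$, weighted by the facet volumes, sum to zero. Since $\vol(F_a)=d\,\|a\|\,w_a\vol(Q)$, this says that
\[
  v\ \coloneqq\ \sum_aw_a\,a\qquad\text{has coordinates}\qquad v_i=\frac{\vol(Q_{[d]\setminus i})}{d\,\vol(Q)}\,.
\]
The same construction for $A(Q)$ gives $v'=\sum_bw'_b\,b$, with positive weights indexed by $b\in\Vd(Q)$. Using $A(Q)_S=A(Q_S)$, we obtain
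\[
  \inner{v,v'}\ =\ \frac{1}{d\,\mu(Q)}\sum_{i=1}^d\mu(Q_{[d]\setminus i})\,,
\]
and therefore
\[
  \delta(Q)\ =\ \mu(Q)\sum_{a,b}w_aw'_b\bigl(1-\inner{a,b}\bigr)\,.
\]
All terms are nonnegative, and they all vanish exactly when~\eqref{eqn:tight} holds.

\emph{The volume formula.} Let $m_j$ be the average of $\mu(Q_S)$ over all $S$ of size $j$. Then $m_j-m_{j-1}$ is the average of $\delta(Q_S)$ over these sets. Summing from $m_0=1$ to $m_d=\mu(Q)$ gives~\eqref{eqn:mahler}.
\end{proof}

For a perfect graph $G$ we write $\kappa(G)$, $\delta(G)$, and $\mu(G)$ for the invariants of $P_G$. Coordinate sections correspond to induced subgraphs, and the nonzero terms in~\eqref{eqn:faces} and~\eqref{eqn:mahler} come from the induced subgraphs that are not CIS.

A \Def{split graph} is a graph whose vertex set is the disjoint union of a clique $K$ and a stable set $I$. Split graphs are perfect.

\begin{lemma}\label{lem:split}
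A split graph $G$ satisfies $\kappa(G)\le2$. If some vertex of $I$ is adjacent to all of $K$, then $\kappa(G)=1$.
\end{lemma}
\begin{proof}
The polytope $P_G$ is given by $x\ge0$, $\sum_{v\in K}x_v\le1$, and $x_i\le1-\sum_{v\in N(i)}x_v$ for $i\in I$. On a face exposed by a strictly positive functional, the last inequalities are all tight. Such a face is therefore the lift of a face of the simplex $\{x\in\R^K_+:\sum_vx_v\le1\}$. Only the simplex itself and, if $K\neq\varnothing$, its facet $\sum_vx_v=1$ contain strictly positive points. If $N(i)=K$, then $x_i$ vanishes on the lift of this facet. Now apply Lemma~\ref{lem:positive}.
\end{proof}

\begin{example}\label{ex:path}
The path $\Pi$ is split and not CIS, so $\kappa(\Pi)=2$. It is self-complementary, and
\[
  \vol(P_\Pi)\ =\ \int_{x,y\ge0,\ x+y\le1}(1-x)(1-y)\,dx\,dy\ =\ \frac5{24}\,.
\]
Hence $\mu(\Pi)=25/24$. All proper induced subgraphs of $\Pi$ are CIS, so $\delta(\Pi)=1/24$.
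\end{example}

\begin{corollary}\label{cor:paths}
If $G$ is a perfect graph on $d\ge4$ vertices with $N$ induced copies of $\Pi$, then
\[
  s(\U P_G)\ \ge\ 3^d+16N\qquad\text{and}\qquad\mu(G)\ \ge\ 1+\frac{N}{24\binom d4}\,.
\]
Consequently, for every $\varepsilon>0$ there is an $\eta>0$, independent of $d$, such that every perfect graph with $\mu(G)\le1+\eta$ can be turned into a cograph by adding or deleting at most $\varepsilon d^2$ edges.
\end{corollary}
\begin{proof}
For the inequalities, keep only the terms of~\eqref{eqn:faces} and~\eqref{eqn:mahler} that come from copies of $\Pi$. If $\mu(G)\le1+\eta$, then $N\le\eta d^4$. The induced removal lemma~\cite{AFKS} says that for $\eta$ small enough in terms of $\varepsilon$, such a graph can be made free of induced copies of $\Pi$ by changing at most $\varepsilon d^2$ pairs.
\end{proof}

So the Mahler inequality for unconditional reflexive polytopes is stable, uniformly in the dimension. We show next that the $3^d$ inequality is not.

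\section{Unconditional polytopes with few faces}\label{sec:few}

After division by $3^d$, formula~\eqref{eqn:faces} is concentrated on sets $S$ of size about $2d/3$. Formula~\eqref{eqn:mahler} gives every cardinality the same total weight. We exploit this by building polytopes whose large sections are almost all Gale while many small ones are not.

For an anti-blocking polytope $Q\subset\R^r_+$ and $k=(k_1,\dots,k_r)\in\Z_{\ge1}^r$, define the \Def{blow-up}
\[
  Q^{k}\ \coloneqq\ \bigl\{x\in\R_+^{k_1}\times\dots\times\R^{k_r}_+ : (\max_jx_{1j},\dots,\max_jx_{rj})\in Q\bigr\}\,.
\]
It is an anti-blocking polytope of dimension $k_1+\dots+k_r$. If $G$ is perfect, then $(P_G)^k=P_{G^k}$, where the perfect graph $G^k$ is obtained by substituting a stable set of size $k_i$ for the vertex $i$. A single integer $k$ stands for $(k,\dots,k)$.

\begin{proposition}\label{prop:blowup}
The positive faces of $\U Q^k$ are affinely isomorphic to those of $\U Q$, and
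\[
  s(\U Q^k)\ =\ 3^{k_1+\dots+k_r}+\sum_{T\subseteq[r]}\bigl(\kappa(Q_T)-1\bigr)\prod_{i\in T}(3^{k_i}-1)\,.
\]
\end{proposition}
\begin{proof}
Let $y$ be a strictly positive functional. At a maximizer of $y$ over $Q^k$, the coordinate $x_{ij}$ does not depend on $j$. So the face exposed by $y$ is the diagonal copy of the face of $Q$ exposed by $(\sum_jy_{ij})_{i\in[r]}$. By Lemma~\ref{lem:positive}, this is a bijection on positive faces.

The section of $Q^k$ by a set $S$ is a blow-up of $Q_T$, where $T$ records the groups of coordinates that $S$ meets. Hence $\kappa((Q^k)_S)=\kappa(Q_T)$. The sum of $2^{|S|}$ over all $S$ with a given $T$ is $\prod_{i\in T}(3^{k_i}-1)$, and~\eqref{eqn:faces} gives the formula.
\end{proof}

The \Def{bull} $B$ is the path $\Pi$ together with a fifth vertex adjacent to its two middle vertices.

\begin{theorem}\label{thm:unstable}
\begin{enumerate}[\rm (i)]
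\item For $k\ge1$ and $d=5k$, the unconditional reflexive polytope of $B^k$ satisfies
\[
  s(\U P_{B^k})\ =\ 3^d+(3^k-1)^4\qquad\text{and}\qquad\mu(B^k)\ \ge\ 1+5^{-4}\,.
\]
At least $d^2/25$ edges must be added or deleted to turn $B^k$ into a cograph.
\item There is a constant $c>0$ such that for all large $d$ there is an unconditional reflexive $d$-polytope $P$ with
\[
  \frac{s(P)}{3^d}\ \le\ e^{1/d}\qquad\text{and}\qquad\frac{\Phi(P)}{2^dd!}\ \ge\ \mu(P)\ \ge\ e^{cd/\log d}\,.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The bull is a split graph whose clique $K$ is the middle edge of the path. By Lemma~\ref{lem:split}, every induced subgraph that contains the fifth vertex has $\kappa=1$. So the only induced subgraph with $\kappa\ne1$ is $\Pi$, and Proposition~\ref{prop:blowup} gives the number of faces.

Choosing one copy of each vertex of $\Pi$ gives $k^4$ induced copies of $\Pi$ in $B^k$. Since $24\binom{5k}{4}\le(5k)^4$, Corollary~\ref{cor:paths} gives $\mu(B^k)\ge1+5^{-4}$. Each pair of vertices lies in at most $k^2$ of these copies, so at least $k^2=d^2/25$ pairs must be changed to destroy them all.

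(ii) Let $k=\lceil2\log_3d\rceil$ and $m=\lfloor d/(5k)\rfloor$. Let $P$ be the product of $m$ copies of $\U P_{B^k}$ and $d-5km$ segments $[-1,1]$. It is unconditional and reflexive. By multiplicativity,
\[
  \frac{s(P)}{3^d}\ \le\ (1+3^{-k})^m\ \le\ e^{m/d^2}\ \le\ e^{1/d}
  \qquad\text{and}\qquad
  \mu(P)\ \ge\ (1+5^{-4})^m\,.
\]
As $m$ has order $d/\log d$, the bound on $\mu$ follows. The bound on flags is~\eqref{eqn:winter}.
\end{proof}

\begin{corollary}\label{cor:nogo}
Let $\varphi$ be a nondecreasing function on $[1,\infty)$ such that $s(P)/3^d\ge\varphi(\mu(P))$ for all unconditional reflexive polytopes $P$ of all dimensions $d$. Then $\varphi\le1$. The same holds with $\Phi(P)/(2^dd!)$ in place of $\mu(P)$.
\end{corollary}
\begin{proof}
Apply the inequality to the polytopes of Theorem~\ref{thm:unstable}(ii) and let $d\to\infty$.
\end{proof}

For instance, $s(P)\ge3^d\mu(P)^\theta$ fails for every $\theta>0$.

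The faces of Hanner polytopes are very special: all their $2$-faces are triangles or parallelograms. No restriction of this kind survives near the minimum.

\begin{theorem}\label{thm:universal}
For every polytope $K$ there is a constant $c>0$ such that for all large $d$ some unconditional $d$-polytope with at most $(1+e^{-cd})3^d$ faces has a face affinely isomorphic to $K$. If $K$ is the stable set polytope of a perfect graph, then this polytope can be chosen reflexive.
\end{theorem}
\begin{proof}
We may assume $\dim K\ge1$. We first realize $K$ in a Gale-dual pair, following the recipe of~\cite{FHSS}. Let $\ell_1,\dots,\ell_r\ge0$ be the facet-defining affine inequalities of $K$. The map $(\ell_1,\dots,\ell_r)$ identifies $K$ with $P=L\cap\R^r_+$ for an affine subspace $L$ that contains a strictly positive point. Since $K$ is bounded, $\sum_i\lambda_i\ell_i=1$ for some strictly positive $\lambda$. So the affine subspace
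\[
  L^\dagger\ \coloneqq\ \{y:\inner{x,y}=1\text{ for all }x\in L\}
\]
also contains a strictly positive point, and $(L^\dagger)^\dagger=L$. It follows that $P'=L^\dagger\cap\R^r_+$ is a polytope, that $P$ and $P'$ affinely span $L$ and $L^\dagger$, and hence that $(P,P')$ is a Gale-dual pair.

Let $Q=P^\downarrow$. By Theorem~\ref{thm:main} and its proof, $P$ is the unique positive face of $\U Q$. Let $k=\lfloor d/r\rfloor$. By Proposition~\ref{prop:blowup}, $\U Q^k$ has a face isomorphic to $K$. The term $T=[r]$ in that proposition vanishes, so
\[
  s(\U Q^k)\ \le\ 3^{rk}\Bigl(1+3^{-k}\sum_{T\subseteq[r]}\kappa(Q_T)\Bigr)\,.
\]
The product with a cube of dimension $d-rk$ has the required properties for any $c<(\log3)/r$.

If $K=P_H$ with $H$ perfect, take instead $P=P(G)$ from Theorem~\ref{thm:gorenstein}(i). Then $\U Q^k=\U P_{G^k}$ is reflexive.
\end{proof}

Polytopes with few faces are also abundant. There are only $2^{O(d)}$ Hanner polytopes of dimension $d$ up to linear equivalence. By Theorem~\ref{thm:KOS} and the count of perfect graphs due to Pr\"omel and Steger~\cite{PS}, there are $2^{(1/4+o(1))d^2}$ unconditional reflexive $d$-polytopes up to unimodular equivalence. The same exponent is already reached near the minimum. The examples are split graphs, as in~\cite{FHSZ}.

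\begin{corollary}\label{cor:count}
There are $2^{(1/4-o(1))d^2}$ pairwise unimodularly inequivalent unconditional reflexive $d$-polytopes with at most $(1+1/d)3^d$ faces.
\end{corollary}
\begin{proof}
Let $k=\lceil\log_3d\rceil$. Take any split graph on $d-k$ vertices with a fixed balanced partition $K\cup I$, and add $k$ vertices to $I$, each adjacent to all of $K$. By Lemma~\ref{lem:split}, only sets $S$ that avoid the new vertices contribute to~\eqref{eqn:faces}, and each contributes at most $2^{|S|}$. So $s\le3^d+3^{d-k}$. There are $2^{\lfloor(d-k)^2/4\rfloor}$ such labeled graphs, and each isomorphism class contains at most $d!$ of them. Now apply Theorem~\ref{thm:KOS}.
\end{proof}

One-dimensional sections are always Gale. Hence, by~\eqref{eqn:faces}, an unconditional polytope with more than $3^d$ faces has at least $3^d+4$. This gap does not grow with the dimension.

\begin{example}
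Let $Q=\{(x,y,t)\in\R^3_+:x+t\le1,\ x+2y\le2\}$. Up to scaling, $\U Q$ is the polytope with $31$ faces that appears in~\cite{SW}. We have
\[
  \Vd(Q)=\{(1,\tfrac12,0),(0,1,1)\}\qquad\text{and}\qquad\Vd(A(Q))=\{(1,0,1),(\tfrac12,1,0)\}\,,
\]
so $Q$ is Gale. Its sections in the $(x,t)$- and $(y,t)$-planes are a triangle and a square, which are Gale. The section in the $(x,y)$-plane has two positive faces, an edge and a vertex. By Proposition~\ref{prop:blowup}, the polytope $\U Q^{(1,1,d-2)}$ has exactly $3^d+4$ faces for every $d\ge3$.
\end{example}

\section{Concluding remarks}\label{sec:conclude}

\subsection{The general conjecture}
The $3^d$ conjecture for arbitrary centrally symmetric polytopes is not settled here. Our results restrict the form a proof can take. By Corollary~\ref{cor:nogo}, it cannot go through a dimension-free inequality that turns excess Mahler volume or excess flags into a proportional excess of faces. By Theorem~\ref{thm:universal}, any lower bound it uses must be nearly sharp on polytopes with arbitrary prescribed faces.

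\subsection{The size of the gap}
The Blaschke--Santal\'o inequality bounds $\mu$ by an exponential function of $d$. So Theorem~\ref{thm:unstable}(ii) is optimal up to the logarithm in the exponent. We do not know whether the logarithm is needed.

\begin{question}
Does $s(P)=O(3^d)$ imply $\mu(P)\le\exp(O(d/\log d))$ for unconditional $d$-polytopes? Does $s(P)=(3+o(1))^d$ imply $\mu(P)=e^{o(d)}$?
\end{question}

By Theorem~\ref{thm:main}, a positive answer would need a quantitative relation between the number of positive faces of the large coordinate sections and the Mahler defects of all sections.

\end{document}
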